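\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ev}{\mathrm{ev}}
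\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pTr}{pTr}

\begin{document}

\title[Deformations of higher Verlinde categories]{Deformations and liftings of the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher Verlinde category $\Ver_{p^n}$ is a finite symmetric tensor category in characteristic $p$, which Benson--Etingof--Ostrik lifted to characteristic zero.
For odd $p$ we classify all deformations of $\Ver_{p^n}$, and of its mixed analogues, over complete local rings.
The universal deformation ring of $\Ver_{p^n}$ is $W(\Bbbk)[\zeta+\zeta^{-1}]$, where $\zeta$ is a root of unity of order $p^n$, so the known lifting is unique up to Galois conjugation.
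We also show that uniqueness fails for $\Ver_{2^n}$ whenever $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$ with ring of Witt vectors $W$, and fix a root of unity $q\in\Bbbk$.
The \emph{quantum numbers} $[m]\in\ZZ[x]$ are defined by $[0]=0$, $[1]=1$ and $[m+1]=x[m]-[m-1]$.
Let $\ell$ be the least positive integer for which $[\ell]$ vanishes at $x_0=q+q^{-1}$.
Thus $\ell=p$ if $q=\pm1$, and otherwise $\ell$ is the order of $q^2$.
Fix $n\geq1$, set
\[
N=\ell p^{n-1},
\]
and assume that $N>2$.

Let $\cT$ be the category of tilting modules for quantum $\mathrm{SL}_2$ at $q$, and let $\cI$ be the tensor ideal generated by the indecomposable tilting module of highest weight $N-1$.
The \emph{higher Verlinde category} $\cV$ is the abelian envelope of $\cT/\cI$.
It is a finite tensor category, which is not semisimple when $n>1$.
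For $q=1$ it is the symmetric tensor category $\Ver_{p^n}$ of \cite{BE,BEO,Cou}, and for general $q$ it is the mixed Verlinde category of \cite{STWZ,Dec}.

Throughout, $A$ denotes a complete Noetherian local $W$-algebra with residue field $\Bbbk$.
A \emph{deformation} of $\cV$ over $A$ is a flat $A$-linear monoidal category whose reduction is identified with $\cV$ (see Definition~\ref{def:deformation}).
The underlying abelian category, the tensor product and the associator are all allowed to vary.

Deformations turn out to be governed by a single factor of $[N]$.
Let $\Theta_N\in\ZZ[x]$ be the polynomial with
\[
\Theta_N(t+t^{-1})=t^{-\varphi(N)}\Phi_N(t^2),
\]
where $\Phi_N$ is the $N$th cyclotomic polynomial.
Note that $\Theta_N(x_0)=0$.
Each root $x\in A$ of $\Theta_N$ lifting $x_0$ gives rise to a \emph{standard} deformation $\cV_A(x)$, built from the Temperley--Lieb category with loop value $-x$.
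Our first theorem says that in odd characteristic there are no others.

\begin{thmletter}\label{thmA}
Suppose that $p$ is odd, or that $n=1$, or that $N=4$.
Then $x\mapsto\cV_A(x)$ is a bijection from the roots of $\Theta_N$ in $A$ which lift $x_0$ to the equivalence classes of deformations of $\cV$ over $A$.
In other words, $\cV$ has universal deformation ring
\[
\cO=\bigl(W[x]/(\Theta_N)\bigr)_{(p,\,x-x_0)}.
\]
\end{thmletter}

Two things need to be shown.
The two-dimensional tilting module $X$ is usually not projective in $\cV$, so it is not clear that it survives in a deformation.
We prove that it does by comparing its self-extensions in $\cV$ with those over the quantum group.
One must then find the equation satisfied by the loop value.
Quantum dimensions only give $[N]=0$, which is too weak when $n>1$.
The correct equation comes from Hazi's criterion \cite{Haz} for the partial trace of a Jones--Wenzl projector to vanish over an arbitrary commutative ring.

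Our second theorem shows that for the categories $\Ver_{p^n}$ the hypothesis of Theorem~\ref{thmA} cannot be weakened.

\begin{thmletter}\label{thmB}
Suppose that $p=2$ and $n\geq3$.
Then $\Ver_{2^n}$ has a deformation over a discrete valuation ring of characteristic zero whose generic fiber is a fusion category with a simple object that is not self-dual.
This deformation is not standard.
\end{thmletter}

We do not classify all deformations of $\Ver_{2^n}$ for $n\geq3$, although Proposition~\ref{prop:criterion} characterizes the standard ones in every characteristic.

\subsection*{Liftings to characteristic zero}

Etingof--Nikshych--Ostrik proved that a fusion category of non-zero global dimension lifts uniquely to $W$ \cite[Theorem~9.3]{ENO}, and this lifting was studied further in \cite{Eti}.
Their theorem does not apply to $\Ver_{p^n}$ for $p^n>3$, since these categories either have global dimension zero or are not semisimple.
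They are nevertheless the basic examples in characteristic $p$, as every finite symmetric tensor category is now known to admit a fiber functor to one of them \cite{OAI,CF}.

Let $\zeta$ be a primitive $p^n$th root of unity in characteristic zero.
Benson--Etingof--Ostrik constructed a braided lifting of $\Ver_{p^n}$ over a cyclotomic extension of $W$ \cite[Proposition~4.8]{BEO}, and D\'ecoppet did the same in the mixed case \cite[Proposition~3.8]{Dec}.
These constructions leave open whether there are other liftings, and whether ramification is necessary.
For $n=1$ such questions can be approached by the reconstruction method of Fr\"ohlich--Kerler and Kazhdan--Wenzl \cite{FK,KW}, which we also use.
We know of no earlier answer for $n>1$.
Theorem~\ref{thmA} answers both questions for odd $p$.

\begin{corletter}\label{corC}
Suppose that $p$ is odd.
The universal deformation ring of $\Ver_{p^n}$ is $W[\zeta+\zeta^{-1}]$.
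Consequently:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Ver_{p^n}$ lifts to a complete discrete valuation ring $A$ of characteristic zero if and only if $\zeta+\zeta^{-1}\in A$, and then it has exactly $\varphi(p^n)/2$ liftings, which are Galois conjugate;
\item if $p^n>3$, then $\Ver_{p^n}$ does not lift to $W/p^2W$;
\item every deformation of $\Ver_{p^n}$ over a reduced $\Bbbk$-algebra is trivial, but if $p^n>3$ the space of first-order deformations is one-dimensional.
\end{enumerate}
\end{corletter}

We can also ask for the braiding to deform along with the category.

\begin{corletter}\label{corD}
Suppose that $p$ is odd and $p^n>3$.
The universal deformation ring of $\Ver_{p^n}$ as a braided category is $W[\zeta]$, and as a symmetric category it is $\Bbbk$.
\end{corletter}

So $\Ver_{p^n}$ has no non-trivial symmetric deformations at all, even over non-reduced rings.

\section{Preliminaries}

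For a commutative ring $R$ and $x\in R$, let $\TL_R(x)$ be the \emph{Temperley--Lieb category}.
This is the free $R$-linear monoidal category on an object $X$ and morphisms $\ev\colon X\otimes X\to\one$ and $\coev\colon\one\to X\otimes X$, subject to the zigzag relations and $\ev\circ\coev=-x$.
Its morphism spaces are free, with bases of crossingless matchings.

The \emph{Jones--Wenzl projector} $\JW_m\in\End(X^{\otimes m})$, if it exists, is the idempotent which is killed by every cap and in which the identity diagram has coefficient $1$.
Its \emph{partial trace} $\pTr(\JW_m)\in\End(X^{\otimes(m-1)})$ is obtained by closing up the last strand.
Write $\qbinom{m}{j}\in\ZZ[x]$ for the quantum binomial coefficients.
We need the one-colored case of the following results from \cite{Haz}.
In this case part (i) is due to Webster \cite[Theorem~A.2]{EL}.

\begin{thm}[{\cite[Theorems~A, B and~3.8, and \S2]{Haz}}]\label{thm:hazi}
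Let $R$ be any commutative ring and let $x\in R$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\JW_{N-1}$ exists if and only if $\qbinom{N-1}{j}$ is invertible in $R$ for all $0\leq j\leq N-1$.
\item If it exists, then $\pTr(\JW_{N-1})=0$ if and only if $\qbinom{N}{j}=0$ in $R$ for all $0<j<N$.
\item The ideal of $\ZZ[x]$ generated by the $\qbinom{N}{j}$ with $0<j<N$ is $(\Theta_N)$.
\end{enumerate}
\end{thm}

Since $\Theta_N(x_0)=0$, part (iii) and the $q$-Pascal rule show that every $\qbinom{N-1}{j}$ is non-zero at $x_0$.
Hence $\JW_{N-1}$ exists over $A$ for every lift $x\in A$ of $x_0$.

Let $U$ be Lusztig's form of quantum $\mathfrak{sl}_2$ over $\Bbbk$ at $q$.
All $U$-modules will be finite-dimensional and of type~$1$.
Write $L(i)$ and $T(i)$ for the simple and indecomposable tilting modules of highest weight $i\geq0$.
These modules are self-dual, they coincide for $i<\ell$, and there are no higher extensions between tilting modules.
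The category $\cT$ is the additive Karoubi envelope of $\TL_\Bbbk(x_0)$, with $X=T(1)$, and the image of $\JW_{N-1}$ is $T(N-1)$.

Let $(-)^{\Fr}$ be the Frobenius twist.
It is a monoidal functor from the analogous module category at $\pm1$, for which $\ell$ is replaced by $p$.
We will use the following standard facts (see \cite[Chapter~3]{Don} and \cite{STWZ}).
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $L(a+\ell b)\cong L(a)\otimes L(b)^{\Fr}$ for $0\leq a<\ell$.
\item\label{T2} $T(a+\ell b)\cong T(a)\otimes T(b)^{\Fr}$ for $\ell-1\leq a\leq 2\ell-2$.
\item\label{T3} For $m=\ell p^r$, the indecomposable summands of the modules $T(m-1)\otimes T$ with $T\in\cT$ are the $T(i)$ with $i\geq m-1$.
\end{enumerate}
In particular, $\cI$ consists of the morphisms which factor through a direct sum of modules $T(i)$ with $i\geq N-1$.
Set $N'=N/p$ if $n>1$, and $N'=1$ if $n=1$.

\begin{thm}[\cite{BEO,Cou} for $q=1$; \cite{STWZ,Dec} in general]\label{thm:ver}
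The category $\cV$ is a finite tensor category, equipped with a fully faithful monoidal functor $\cT/\cI\to\cV$.
Its indecomposable projective objects are the images of the $T(i)$ with $N'-1\leq i\leq N-2$.
\end{thm}

Recall that in a finite tensor category the tensor product is exact, and projective objects are injective \cite{EGNO}.

Now let $\mm$ be the maximal ideal of $A$.
Suppose that $\cD$ is $A$-linearly equivalent to the category of finitely generated modules over an $A$-algebra which is free of finite rank over $A$.
We call $M\in\cD$ \emph{flat} if it is free over $A$, and we call $\overline M=M/\mm M$ its \emph{reduction}.
Projective objects lift along reduction, and a flat object with projective reduction is projective.

\begin{defn}\label{def:deformation}
A \emph{deformation} of $\cV$ over $A$ is such a category $\cD$, together with
\begin{enumerate}[label=(\roman*)]
\item an $A$-bilinear monoidal structure which is right exact in each variable, for which the unit is flat and tensor products of projectives are projective;
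\item a $\Bbbk$-linear monoidal equivalence between $\cV$ and the category of objects of $\cD$ killed by $\mm$ (whose unit is $\overline\one$).
\end{enumerate}
An \emph{equivalence} of deformations is an $A$-linear monoidal equivalence whose reduction is monoidally isomorphic to the identity of $\cV$.
\end{defn}

Reduction is a monoidal functor $\cD\to\cV$, by right exactness.

\begin{lem}\label{lem:flat}
Let $\cD$ be a deformation of $\cV$ over $A$, and let $M,M'\in\cD$ be flat.
\begin{enumerate}[label={\rm(\roman*)}]
\item Any family of morphisms $M\to M'$ whose reductions form a basis of $\Hom(\overline M,\overline{M'})$ is an $A$-basis of $\Hom(M,M')$.
\item If $\Ext^1_\cV(\overline M,\overline{M'})=0$, then every morphism $\overline M\to\overline{M'}$ lifts.
\item $M\otimes M'$ is flat.
\item If $Y\in\cV$ and $\Ext^2_\cV(Y,Y)=0$, then $Y$ is the reduction of a flat object.
\end{enumerate}
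\end{lem}

\begin{proof}
Choose projective resolutions $Q_\bullet\to M$ and $Q'_\bullet\to M'$.
By flatness they reduce to projective resolutions in $\cV$.
The complex $\Hom(Q_\bullet,M')$ consists of free $A$-modules of finite rank.
After splitting off a contractible summand we obtain a complex $C^\bullet$ whose differential vanishes modulo $\mm$.
Then
\[
\overline{C^i}=\Ext^i_\cV(\overline M,\overline{M'}),\qquad \Hom(M,M')=\ker(C^0\to C^1).
\]
In (i) the given morphisms form a basis of $C^0$ by Nakayama's lemma, and in (ii) we have $C^1=0$.
This proves both statements.

The total complex of $Q_\bullet\otimes Q'_\bullet$ also consists of free $A$-modules, and its zeroth homology is $M\otimes M'$.
Its reduction is exact in degree $1$, because the tensor product of $\cV$ is exact.
So after splitting off a contractible complex of $A$-modules its degree $1$ term is zero, which gives (iii).

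For (iv), the obstruction to lifting a flat module from $A/\mm^i$ to $A/\mm^{i+1}$ lies in $\Ext^2_\cV(Y,Y)\otimes\mm^i/\mm^{i+1}$.
We lift one step at a time and take the inverse limit.
\end{proof}

\section{Tilting modules}

In this section we prove the two vanishing results that we need, one for morphisms and one for extensions.

Let $x\in A$ be any lift of $x_0$, and let $\cT_A$ be the additive Karoubi envelope of $\TL_A(x)$.
Since $A$ is complete, idempotents lift.
Hence the indecomposable objects of $\cT_A$ are lifts $T_A(i)$ of the $T(i)$, and their tensor products decompose with the same multiplicities as in $\cT$.
Morphism spaces are free and commute with base change.
Let $\cI_A$ be the ideal of morphisms which factor through a direct sum of objects $T_A(i)$ with $i\geq N-1$.
By \ref{T3} this is the tensor ideal generated by $\JW_{N-1}$.

The first result is an integral form of a fact which is known over $\Bbbk$ (see \cite[\S3]{BEO} for $q=1$).

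\begin{lem}\label{lem:ideal}
Suppose that $\Theta_N(x)=0$ and $i,j\leq N-2$.
Then $\cI_A$ contains no non-zero morphism $T_A(i)\to T_A(j)$.
In particular, the morphism spaces of $\cT_A/\cI_A$ are free, and they reduce to those of $\cT/\cI$.
\end{lem}

\begin{proof}
By base change we may assume that $A=\cO$.
This ring is reduced and flat over $W$, so it embeds in a product of fields $K$ of characteristic zero.
In each of these fields $[N]=0$, while $[m]\neq0$ for $0<m<N$.

Over $K$ the projector $\JW_{N-1}$ is therefore negligible, and so is every morphism in $\cI_A$.
On the other hand, $X^{\otimes i}$ and $X^{\otimes j}$ are direct sums of images of projectors $\JW_m$ with $m\leq N-2$.
These images are pairwise orthogonal, have endomorphism ring $K$, and have non-zero dimension $\pm[m+1]$.
So there is no non-zero negligible morphism $X^{\otimes i}\to X^{\otimes j}$ over $K$.
The lemma follows, as $T_A(i)$ is a summand of $X^{\otimes i}$ and morphism spaces are free.
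\end{proof}

We now work over $\Bbbk$.
Let $\cP\subset\cT$ be the category of direct sums of modules $T(i)$ with $N'-1\leq i\leq N-2$.
By Lemma~\ref{lem:ideal} and Theorem~\ref{thm:ver} it is equivalent to the category of projectives in $\cV$.
We identify $\cV$ with the category of finite-dimensional right $\cP$-modules.

Let $\cR$ be the category of $U$-modules whose composition factors $L(j)$ all have $j<N$.
Let $\cR'\subset\cR$ be defined by the stronger condition $j<N-N'$.
Define
\[
\pi\colon\cR\longrightarrow\cV,\qquad \pi(M)=\Hom_U(-,M)|_{\cP}.
\]
By Lemma~\ref{lem:ideal}, $\pi$ agrees with the functor of Theorem~\ref{thm:ver} on the $T(i)$ with $i\leq N-2$.
For $q=1$, descriptions of $\cV$ as a subcategory and as a Serre quotient of a category of $\mathrm{SL}_2$-modules appear in work of Newstead \cite{New}.
We prove the part that we need directly.

\begin{lem}\label{lem:cover}
Suppose that $n>1$.
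\begin{enumerate}[label={\rm(\roman*)}]
\item For $P\in\cP$, $M\in\cR$ and $i>0$ we have $\Ext^i_U(P,M)=\Ext^i_U(M,P)=0$. In particular $\pi$ is exact.
\item Every module in $\cR'$ is a quotient of a module in $\cP$.
\item The restriction of $\pi$ to $\cR'$ is fully faithful.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\St=L(N'-1)$.
By \ref{T1}, \ref{T2} and induction this equals $T(N'-1)$, so it is also a Weyl module.

We claim that $\St\otimes L(j)$ is tilting for all $j<N$.
This statement is clear for $n=1$, and we use induction on $n$.
Write $j=a+\ell b$ with $0\leq a<\ell$, so that $b<p^{n-1}$.
By \ref{T1},
\[
\St\otimes L(j)\cong\bigl(L(\ell-1)\otimes L(a)\bigr)\otimes\bigl(L(p^{n-2}-1)\otimes L(b)\bigr)^{\Fr}.
\]
The first bracket is a sum of modules $T(c)$ with $\ell-1\leq c\leq2\ell-2$ by \ref{T3}, and the second is tilting by induction.
The claim now follows from \ref{T2}.

By \ref{T3}, each $P\in\cP$ is a summand of $\St\otimes T$ for some tilting module $T$.
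For $j<N$ and $i>0$ the claim gives
\[
\Ext^i_U(\St\otimes T,L(j))\cong\Ext^i_U(T,\St\otimes L(j))=0.
\]
Part (i) follows by induction on length and duality.

By (i), it is enough to prove (ii) for a simple module $L(j)$.
Write $j=j_0+cN'$ with $0\leq j_0<N'$ and $c\leq p-2$, and put $j_1=N'-1-j_0$.
The module $L(j_0)\otimes L(j_1)$ has highest weight $N'-1$, so it receives a non-zero map from the Weyl module $\St$.
By adjunction we get a surjection $\St\otimes L(j_1)\to L(j_0)$.
Tensoring with $L(cN')$ and using \ref{T1} gives a surjection
\[
P=\St\otimes L(j_1+cN')\longrightarrow L(j).
\]
The module $P$ is tilting by the claim, and its highest weight is at most $2N'-2+(p-2)N'=N-2$.
Since $\St$ is a summand of $\St^{\otimes3}$, the module $P$ is a summand of $\St\otimes\St\otimes P$.
Hence $P\in\cP$ by \ref{T3}.

For (iii), note that by (ii) the functor $\pi$ kills no non-zero object of $\cR'$.
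Being exact, it is faithful there.
Let $M,M'\in\cR'$ and $g\colon\pi M\to\pi M'$.
Choose a surjection $P\to M$ with $P\in\cP$, and let $M_0$ be its kernel.
By the Yoneda lemma, the composite $\pi P\to\pi M\to\pi M'$ equals $\pi(f)$ for some $f\colon P\to M'$.
The submodule $f(M_0)$ lies in $\cR'$ and is killed by $\pi$, so it is zero.
Thus $f$ descends to a map $M\to M'$ which induces $g$.
\end{proof}

\begin{prop}\label{prop:ext}
Suppose that $p$ is odd, or that $n=1$, or that $N=4$.
Then $\Ext^1_\cV(X,X)=\Ext^2_\cV(X,X)=0$.
\end{prop}

\begin{proof}
If $n=1$ or $N=4$, then $X$ is projective by Theorem~\ref{thm:ver}.
Otherwise $n>1$ and $N=pN'\geq3N'$.
The tilting module $P=\St\otimes\St\otimes X$ has highest weight $2N'-1<N-N'$, so it lies in both $\cP$ and $\cR'$.
Evaluation and coevaluation for $\St$ give exact sequences
\[
0\to\Omega\to P\to X\to0,\qquad 0\to X\to P\to\Omega'\to0
\]
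in $\cR'$.
They remain exact after applying $\pi$.

The object $\pi P$ is projective and injective in $\cV$, and $P$ has no higher extensions with modules in $\cR$.
So both for $U$-modules and for their images in $\cV$ we have
\begin{align*}
\Ext^1(X,X)&\cong\coker\bigl(\Hom(P,X)\to\Hom(\Omega,X)\bigr),\\
\Ext^2(X,X)\cong\Ext^1(\Omega,X)&\cong\coker\bigl(\Hom(\Omega,P)\to\Hom(\Omega,\Omega')\bigr).
\end{align*}
By Lemma~\ref{lem:cover}(iii) the right-hand sides are the same in the two categories.
For $U$-modules they vanish, because $X$ is tilting.
\end{proof}

\section{Existence and uniqueness}

We first construct the standard deformations.
Over cyclotomic discrete valuation rings this construction recovers the liftings of \cite{BEO,Dec}.

Let $x\in A$ be a root of $\Theta_N$ lifting $x_0$.
Let $\cP_A\subset\cT_A/\cI_A$ be the category of direct sums of objects $T_A(i)$ with $N'-1\leq i\leq N-2$.
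It is closed under tensor products by \ref{T3}.
Define $\cV_A(x)$ to be the category of finitely generated right $\cP_A$-modules.
The tensor product of $\cP_A$ extends uniquely to a bifunctor on $\cV_A(x)$ which is right exact in each variable, and the associator extends with it.

\begin{prop}\label{prop:standard}
The category $\cV_A(x)$ is a deformation of $\cV$, and
\[
h\colon\cT_A/\cI_A\longrightarrow\cV_A(x),\qquad h(T)=\Hom(-,T)|_{\cP_A},
\]
is a monoidal functor whose values are flat.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ideal}, $\cV_A(x)$ is the module category of an algebra which is free over $A$, each $h(T)$ is flat, and the whole construction commutes with reduction.
For $A=\Bbbk$ it returns $\cV$ and the functor of Theorem~\ref{thm:ver}, since the tensor product of $\cV$ is right exact.

Taking tensor products of morphisms gives natural maps $h(T)\otimes h(T')\to h(T\otimes T')$, compatible with the associators.
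Their reductions are isomorphisms and their targets are flat, so they are isomorphisms by Nakayama's lemma.
It follows that $h(\one)$ acts as a unit on projective objects, and hence on all objects.
\end{proof}

Write $\cD$ for a deformation of $\cV$ over $A$.
A \emph{self-dual lift} of $X$ is a flat object $\widetilde X\in\cD$ reducing to $X$, together with lifts
\[
\widetilde\ev\colon\widetilde X\otimes\widetilde X\to\one,\qquad \widetilde\coev\colon\one\to\widetilde X\otimes\widetilde X
\]
of $\ev$ and $\coev$.
The next proposition holds for all $p$.

\begin{prop}\label{prop:criterion}
A deformation $\cD$ is equivalent to a standard deformation if and only if $X$ has a self-dual lift in $\cD$.
\end{prop}

\begin{proof}
In a standard deformation we can take $\widetilde X=h(X)$.

Conversely, suppose we are given a self-dual lift.
By Lemma~\ref{lem:flat} all tensor powers of $\widetilde X$ are flat, we have $\End(\one)=\End(\widetilde X)=A$, and $\widetilde\ev$ is a basis of $\Hom(\widetilde X\otimes\widetilde X,\one)$.
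The two zigzag composites are therefore scalars $z_1,z_2\in1+\mm$.
The morphism
\[
(\widetilde\ev\otimes\widetilde\ev)\circ(\id\otimes\widetilde\coev\otimes\id)
\]
equals both $z_1\widetilde\ev$ and $z_2\widetilde\ev$, so $z_1=z_2$.
After rescaling $\widetilde\coev$ we may assume that $z_1=z_2=1$.
Define $x\in A$ by $\widetilde\ev\circ\widetilde\coev=-x$.
Then $x$ lifts $x_0$, and we obtain a monoidal functor
\[
F\colon\cT_A\longrightarrow\cD
\]
with flat values, whose reduction is the natural functor $\cT\to\cV$.

We now show that $\Theta_N(x)=0$.
The object $F(T_A(N-1))$ reduces to zero, so it is zero.
Hence $F(\JW_{N-1})=0$, and since $F$ is monoidal,
\[
F\bigl(\pTr(\JW_{N-1})\bigr)=0\quad\text{in }\End\bigl(\widetilde X^{\otimes(N-2)}\bigr).
\]
All summands of $X^{\otimes(N-2)}$ have highest weight at most $N-2$.
By Lemma~\ref{lem:ideal} over $\Bbbk$ and Theorem~\ref{thm:ver}, the crossingless matchings form a basis of $\End_\cV(X^{\otimes(N-2)})$.
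By Lemma~\ref{lem:flat}(i) their images under $F$ are linearly independent over $A$.
So $\pTr(\JW_{N-1})=0$ already holds in $\TL_A(x)$, and Theorem~\ref{thm:hazi} gives $\Theta_N(x)=0$.

The functor $F$ descends to $\cT_A/\cI_A$.
There it is fully faithful, by Lemma~\ref{lem:ideal}, Theorem~\ref{thm:ver} and Lemma~\ref{lem:flat}(i).
It sends objects of $\cP_A$ to flat objects with projective reduction, and every projective of $\cV$ arises as such a reduction.
Hence $F$ identifies $\cP_A$ with the category of projectives in $\cD$, compatibly with tensor products and associators.

Its right exact extension is an equivalence $\cV_A(x)\to\cD$ with the same compatibility.
Such an equivalence automatically preserves the unit, so it is monoidal.
Its reduction is the identity on $\cP$ as a functor compatible with tensor products, so it is an equivalence of deformations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
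Let $\cD$ be a deformation.
By Proposition~\ref{prop:ext} and Lemma~\ref{lem:flat}(iv), $X$ has a flat lift $\widetilde X$.
As $X$ is self-dual,
\[
\Ext^1_\cV(X\otimes X,\one)\cong\Ext^1_\cV(X,X)\cong\Ext^1_\cV(\one,X\otimes X),
\]
and these groups vanish.
By Lemma~\ref{lem:flat}(ii) and (iii) both $\ev$ and $\coev$ lift.
Proposition~\ref{prop:criterion} now shows that $\cD$ is equivalent to some $\cV_A(x)$.

It remains to check that $\cD$ determines $x$.
Any two flat lifts of $X$ are isomorphic, since the identity of $X$ lifts by Lemma~\ref{lem:flat}(ii).
The spaces $\Hom(\widetilde X\otimes\widetilde X,\one)$ and $\Hom(\one,\widetilde X\otimes\widetilde X)$ are free of rank one.
So a pair $(\widetilde\ev,\widetilde\coev)$ satisfying the zigzag relations is unique up to replacing it by $(u\,\widetilde\ev,u^{-1}\widetilde\coev)$ for a unit $u$.
This does not change the composite $\widetilde\ev\circ\widetilde\coev=-x$.

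Finally, the construction of $\cV_A(x)$ commutes with base change, and roots of $\Theta_N$ lifting $x_0$ correspond to local $W$-algebra homomorphisms $\cO\to A$.
\end{proof}

We record two further properties of the standard deformations.

First, suppose that $x=a^2+a^{-2}$ for a unit $a\in A$.
Then $\TL_A(x)$ has Kauffman's braiding, given by
\begin{equation}\label{eq:kauffman}
c_{X,X}=a\,\id+a^{-1}e,\qquad e=\coev\circ\ev.
\end{equation}
It descends to $\cT_A/\cI_A$, and extends from $\cP_A$ to $\cV_A(x)$ by right exactness.

Second, suppose that $A$ is a domain whose fraction field $K$ has characteristic zero.
Over $K$, the Karoubi envelope of $\cT_A/\cI_A$ is the semisimple Verlinde category.
It has self-dual simple objects $V_0,\dots,V_{N-2}$, with
\[
V_1\otimes V_1\cong V_0\oplus V_2\quad(N>3),\qquad V_i\otimes V_{N-2}\cong V_{N-2-i}.
\]
Every $V_i$ is a summand of an object of $\cP_A\otimes K$, because these summands form a non-zero tensor ideal.
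So this semisimple category is the generic fiber of $\cV_A(x)$.

To prove Theorem~\ref{thmB} we modify a standard deformation by \emph{zesting}, in the sense of \cite{DGPRZ}.
The point is that in characteristic $2$ this modification disappears on reduction.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Here $q=1$ and $N=2^n\geq8$.
Let $A$ be a discrete valuation ring, finite over $W$, which contains a primitive $4N$th root of unity $a$.
Put $x=a^2+a^{-2}$.
Then $\cD=\cV_A(x)$ is braided, and it is graded by $\ZZ/2$ according to the parity of highest weights.

Let $J\in\cD$ be a lattice in $V_{N-2}$.
It is flat and even.
The object $J\otimes J$ is a lattice in $V_0$, and all lattices in $V_0$ have reductions with the same composition factors.
So $\overline J\otimes\overline J\cong\one$.
The unit is the only invertible object of $\Ver_{2^n}$, since all other simple objects have Frobenius--Perron dimension greater than $1$ \cite{BE}.
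Hence $\overline J\cong\one$.

By Lemma~\ref{lem:flat}(i) the braiding $c_{J,J}$ is a scalar $\theta\in1+\mm$.
After enlarging $A$ we may choose $\nu\in A$ with $\nu^2=\theta$.
As $p=2$, we have $\nu\in1+\mm$.

For objects $M,M'$ of parities $\epsilon,\epsilon'\in\{0,1\}$, define
\[
M\circledast M'=M\otimes M'\otimes J^{\otimes\epsilon\epsilon'}.
\]
The products $(M\circledast M')\circledast M''$ and $M\circledast(M'\circledast M'')$ involve the same number of copies of $J$, which is $0$ or $1$.
Define the associator between them by moving $J$ to the far right using the braiding, and multiplying by $\nu$ if all three objects are odd.

We check the pentagon axiom.
If at most three of the four objects are odd, then at most one copy of $J$ occurs.
The two sides move it by the same braid, and they involve the same power of $\nu$.
If all four objects are odd, then two copies of $J$ occur.
The side with three associators contributes $\nu^2$ and keeps these copies in order.
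The side with two associators contributes no factor of $\nu$, but braids one copy past the other.
The two sides agree because $\nu^2=\theta$.

Thus $(\cD,\circledast)$ is a monoidal category with the same unit as $\cD$.
The product $\circledast$ is right exact.
It preserves projectives, since the product of two projectives is flat with projective reduction.
Since $\overline J\cong\one$ and $\nu\in1+\mm$, its reduction is the original monoidal structure on $\Ver_{2^n}$.
So $(\cD,\circledast)$ is a deformation.

Its generic fiber is a zesting of the semisimple Verlinde category, so it is a fusion category \cite{DGPRZ}.
In it we have
\[
V_1\circledast V_1\cong(V_0\oplus V_2)\otimes V_{N-2}\cong V_{N-2}\oplus V_{N-4}.
\]
For $N\geq8$ this does not contain $V_0$, so $V_1$ is not self-dual.
This cannot happen in the generic fiber of a standard deformation.
\end{proof}

\section{Applications to liftings}

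In this section $q=1$ and $p$ is odd, so that $\cV=\Ver_{p^n}$, $N=p^n$ and $x_0=2$.

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $\psi$ be the minimal polynomial of $\zeta+\zeta^{-1}$, which has degree $d=\varphi(p^n)/2$.
We have $\Theta_N(x)=\pm\psi(x)\psi(-x)$.
All roots of $\psi$ reduce to $2$, and $2\neq-2$ in $\Bbbk$, so $\psi(-x)$ is a unit in $\cO$.
The polynomial $\psi(2+y)$ is Eisenstein at $p$.
Therefore
\[
\cO\cong W[y]/(\psi(2+y))\cong W[\zeta+\zeta^{-1}],\qquad \cO/p\cO\cong\Bbbk[y]/(y^d).
\]
By Theorem~\ref{thmA}, deformations over $A$ correspond to local homomorphisms $\cO\to A$.

Part (i) holds because the fraction field of $\cO$ is Galois of degree $d$ over that of $W$.
If $p^n>3$ then $d>1$, and the Eisenstein property shows that $\psi(2+y)\not\equiv0\pmod{p^2}$ for every $y\in pW$.
This gives (ii).
Part (iii) follows from the description of $\cO/p\cO$.
\end{proof}

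A \emph{braided deformation} of $\Ver_{p^n}$ is a deformation with a braiding which reduces to the symmetric braiding of $\Ver_{p^n}$.
The latter is given by \eqref{eq:kauffman} with $a=1$.
We consider braided deformations up to braided equivalence.

\begin{proof}[Proof of Corollary~\ref{corD}]
By Theorem~\ref{thmA} we may assume that the underlying deformation is $\cV_A(x)$.
We write $X$ for $h(X)$.
Since $N\geq5$, the morphisms $\id$ and $e$ form a basis of $\End(X\otimes X)$.
So any braiding has $c_{X,X}=a\,\id+b\,e$ for some $a,b\in1+\mm$.

Naturality with respect to $\ev$ and the hexagon axiom give
\[
\ev\otimes\id=(\id\otimes\ev)(c_{X,X}\otimes\id)(\id\otimes c_{X,X})
=ab\,(\ev\otimes\id)+(a^2+b^2-abx)(\id\otimes\ev).
\]
The morphisms $\ev\otimes\id$ and $\id\otimes\ev$ are linearly independent, since by duality they correspond to $\id$ and $e$.
Hence $b=a^{-1}$ and $x=a^2+a^{-2}$.

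Every projective is a summand of a sum of tensor powers of $X$, so $c_{X,X}$ determines the braiding.
The scalar $a$ is an invariant of the braided deformation, because the lift of $X$ is unique up to isomorphism.
Conversely, \eqref{eq:kauffman} defines a braiding whenever $x=a^2+a^{-2}$.
So braided deformations correspond bijectively to elements $a\in1+\mm$ with $\Theta_N(a^2+a^{-2})=0$, that is, with
\[
\Phi_N(a^4)=\Phi_N(a)\Phi_{2N}(a)\Phi_{4N}(a)=0.
\]
The last two factors are units, so the condition is $\Phi_N(a)=0$.
The universal braided deformation ring is therefore $W[\zeta]$.

Finally, $c_{X,X}^2=a^2\,\id+(1-a^{-4})e$.
So the braiding is symmetric if and only if $a^2=1$, which for $a\in1+\mm$ means that $a=1$.
The universal symmetric deformation ring is thus $W/(\Phi_N(1))=W/pW=\Bbbk$.
\end{proof}

\begin{rem}
Corollary~\ref{corC} also holds for the even part $\Ver_{p^n}^+$.
For odd $p$ there is a monoidal equivalence $\Ver_{p^n}\simeq\Ver_{p^n}^+\boxtimes\mathrm{Vec}_{\ZZ/2}$ \cite{BEO}.
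Multiplying by $\mathrm{Vec}_{\ZZ/2}$ and taking even parts exhibits the deformation functor of $\Ver_{p^n}^+$ as a retract of that of $\Ver_{p^n}$.
This retract corresponds to an idempotent $W$-algebra endomorphism of $\cO$.
Since $\cO$ is a domain which is finite and flat over $W$, every such endomorphism is injective, and so it is the identity.
\end{rem}

\begin{rem}
For $p=2$ and $n\geq3$ we do not know whether every lifting of $\Ver_{2^n}$ to characteristic zero becomes, after a finite extension of the base, either standard or one of the zestings used for Theorem~\ref{thmB}.
By Proposition~\ref{prop:criterion}, any further example would have to be one in which $X$ has no self-dual lift.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BE}
D.~Benson and P.~Etingof, Symmetric tensor categories in characteristic 2. \emph{Adv. Math.} \textbf{351} (2019).

\bibitem{BEO}
D.~Benson, P.~Etingof and V.~Ostrik, New incompressible symmetric tensor categories in positive characteristic. \emph{Duke Math. J.} \textbf{172} (2023). arXiv:2003.10499.

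\bibitem{Cou}
K.~Coulembier, Monoidal abelian envelopes. \emph{Compos. Math.} \textbf{157} (2021).

\bibitem{CF}
K.~Coulembier and J.~Flake, The Benson--Etingof--Ostrik conjecture for finite tensor categories. arXiv:2610.04096.

\bibitem{Dec}
T.~D.~D\'ecoppet, Higher Verlinde categories: the mixed case. arXiv:2407.20211.

\bibitem{DGPRZ}
C.~Delaney, C.~Galindo, J.~Plavnik, E.~C.~Rowell and Q.~Zhang, Braided zesting and its applications. \emph{Comm. Math. Phys.} \textbf{386} (2021).

\bibitem{Don}
S.~Donkin, \emph{The $q$-Schur algebra}. London Math. Soc. Lecture Note Ser. 253 (Cambridge University Press, 1998).

\bibitem{EL}
B.~Elias and N.~Libedinsky, Indecomposable Soergel bimodules for universal Coxeter groups. With an appendix by B.~Webster. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017).

\bibitem{Eti}
P.~Etingof, On faithfulness of the lifting for Hopf algebras and fusion categories. \emph{Algebra Number Theory} \textbf{12} (2018).

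\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}. Math. Surveys Monogr. 205 (Amer. Math. Soc., 2015).

\bibitem{ENO}
P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories. \emph{Ann. of Math.} (2) \textbf{162} (2005).

\bibitem{FK}
J.~Fr\"ohlich and T.~Kerler, \emph{Quantum groups, quantum categories and quantum field theory}. Lecture Notes in Math. 1542 (Springer, 1993).

\bibitem{Haz}
A.~Hazi, Existence and rotatability of the two-colored Jones--Wenzl projector. \emph{Int. Math. Res. Not.} (2024).

\bibitem{KW}
D.~Kazhdan and H.~Wenzl, Reconstructing monoidal categories. In \emph{I.~M.~Gelfand Seminar}, Adv. Soviet Math. 16 (Amer. Math. Soc., 1993).

\bibitem{New}
J.~Newstead, Higher Verlinde categories of reductive groups. Preprint.

\bibitem{OAI}
OpenAI, Fiber functors for finite symmetric tensor categories in positive characteristic. Preprint (2026), \texttt{github.com/openai/math}.

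\bibitem{STWZ}
L.~Sutton, D.~Tubbenhauer, P.~Wedrich and J.~Zhu, $\mathrm{SL}_2$ tilting modules in the mixed case. \emph{Selecta Math. (N.S.)} \textbf{29} (2023).

\end{thebibliography}

\end{document}
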